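\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[authoryear,round]{natbib}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\Be}{\mathsf{Be}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title{Markov weights in size-biased order:\\ a short proof of the Pitman--Yor characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Invariance under size-biased permutations is the property that links the stick-breaking weights of a random discrete distribution to the partition it generates. Gil-Leyva, Lijoi, Mena and Pr\"unster showed that, under any of three regularity conditions, the Pitman--Yor weights are the only strictly positive, proper weights with Markov length variables that have this property. We give a short and self-contained proof of their theorem. Exchanging the first two weights shows that the first two length variables are independent of all later ones. A moment computation then shows that one such independence already identifies the whole law. The argument needs no induction along the chain and no earlier characterization theorem. In particular, Pitman's theorem for independent length variables and strictly positive weights is a consequence and no longer an ingredient.
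\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Size-biased permutations}

Throughout, $\bm w=(w_j)_{j\ge1}$ is a random sequence satisfying
\begin{equation}\label{eq:standing}
w_j>0\quad\text{for all } j\ge1,\qquad \sum_{j=1}^\infty w_j=1,
\end{equation}
almost surely (a.s.), and $\bm w_{[k]}=(w_1,\ldots,w_k)$. Given $\bm w$, draw labels $d_1,d_2,\ldots$ independently with $\Prob[d_t=j\mid\bm w]=w_j$, and let $\varrho_1,\varrho_2,\ldots$ be their distinct values in order of appearance. For distinct $i_1,\ldots,i_k$ one then has
\begin{equation}\label{eq:pick}
\Prob[\varrho_1=i_1,\ldots,\varrho_k=i_k\mid\bm w]=\prod_{l=1}^k\frac{w_{i_l}}{1-w_{i_1}-\cdots-w_{i_{l-1}}}.
\end{equation}
The sequence $\tilde{\bm w}=(w_{\varrho_j})_{j\ge1}$ is a \emph{size-biased permutation} of $\bm w$. We say that $\bm w$ is \emph{invariant under size-biased permutations} (ISBP) when $\tilde{\bm w}$ and $\bm w$ have the same law.

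\subsection{Stick-breaking characterizations}

Put $r_0=1$ and $r_j=1-w_1-\cdots-w_j$. The \emph{length variables} of $\bm w$ are $v_j=w_j/r_{j-1}\in(0,1)$, so that
\[
w_j=v_j\prod_{i<j}(1-v_i),\qquad r_j=\prod_{i\le j}(1-v_i).
\]
We call $\bm w$ \emph{Pitman--Yor weights} if the $v_j$ are independent and $v_j\sim\Be(1-\sigma,\theta+j\sigma)$ for some $\sigma\in[0,1)$ and $\theta>-\sigma$, where $\Be$ denotes the beta distribution.

These weights are ISBP \citep{PPY92}, and several converses are known. \citet[Theorem~2]{P96} proved that, under \eqref{eq:standing}, no other weights with independent length variables are ISBP. \citet{GHP10} showed that it suffices for $v_1$ to be independent of $(v_2,v_3,\ldots)$. \citet[Theorem~2.6]{GLMP26} replaced independence by the Markov property together with one of three conditions on the start of the chain. Their result is Theorem~\ref{theo:main} below.

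\subsection{Motivation and main contributions}

The proof in \citet[Appendix~C]{GLMP26}, the only one we know of, has four stages. First, after a study of the supports of ISBP weights, a reflection argument gives the independence of $v_3$ and $(v_1,v_2)$. Second, Pitman's classification of ``acceptable'' pairs of independent variables is applied conditionally on $v_1$ to separate $v_1$ from $v_2$. Third, an induction over shifted sequences gives the independence of all length variables. Finally, Pitman's theorem identifies their laws.

We keep the reflection idea, which belongs to those authors, and shorten its execution. One summation formula supplies all that is needed about supports, and each of the three conditions is then settled in a paragraph. The other three stages are replaced by a single computation (Proposition~\ref{prop:cut}): ISBP weights are Pitman--Yor as soon as the first $m$ length variables are independent of the rest, for one value of $m$.

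The tools have classical origins. The description of ISBP weights by symmetric measures is due to \citet{P96}, and the link with the move-to-front rule to \citet{D91}. We include a short proof of what we use. The case $m=1$ of Proposition~\ref{prop:cut} is contained in \citet{GHP10}, who also work with the symmetry and the addition rule of the partition probabilities. The passage from a sufficiency property to an affine prediction rule is a version of the argument of \citet{J32}; see \citet{Z82}, and \citet{Z97} for the Pitman--Yor case. None of these results is assumed in the proofs.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the theorem and the steps that lead to it. Section~\ref{sec:conclusion} comments on the hypotheses. All proofs of the results in Section~\ref{sec:main} are in Appendix~\ref{app:proofs}.

\section{Markov weights in size-biased order}\label{sec:main}

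\subsection{Symmetry of the weights}

For $k\ge1$, define a finite measure on the open simplex $\Delta_k=\{\bm z\in(0,1)^k:z_1+\cdots+z_k<1\}$ by
\[
\nu_k(D)=\Esp\big[r_1\cdots r_{k-1}\,\Ind\{\bm w_{[k]}\in D\}\big].
\]
Let $\tau_j$ be the map that exchanges the terms $j$ and $j+1$ of a sequence.

\begin{lem}\label{lem:sym}
The following are equivalent.
\begin{itemize}
\item[\emph{(i)}] $\bm w$ is ISBP.
\item[\emph{(ii)}] Each $\nu_k$ is invariant under permutations of the coordinates.
\item[\emph{(iii)}] For each $j\ge1$ and each measurable $F\ge0$ depending on finitely many coordinates,
\begin{equation}\label{eq:swap}
\Esp[r_jF(\bm w)]=\Esp[r_jF(\tau_j\bm w)].
\end{equation}
\end{itemize}
\end{lem}

The next observation is the only general fact about supports that we need.

\begin{cor}\label{cor:corners}
Let $\bm w$ be ISBP and let $S$ be the support of $(w_1,w_2)$. Then, a.s., $S$ contains the four points $(w_1,w_2)$, $(w_1,0)$, $(0,w_2)$ and $(0,0)$. In particular, $\Prob[w_1\ne w_2]>0$.
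\end{cor}

\subsection{Pitman--Yor process characterization}

Write $\psi_2(u,\cdot)$ for a version of $\Prob[v_3\in\cdot\mid v_2=u]$. Continuity of $u\mapsto\psi_2(u,\cdot)$ always refers to weak convergence.

\begin{theo}[\citealp{GLMP26}]\label{theo:main}
Suppose that $\bm w$ satisfies \eqref{eq:standing} and that its length variables form a Markov chain, not necessarily time homogeneous. Assume one of the following.
\begin{itemize}
\item[$(A)$] The law of $(v_1,v_2)$ has the same null sets as Lebesgue measure on $[0,1]^2$.
\item[$(B)$] $(w_1,w_2)$ has convex support, and some version $\psi_2$ is left continuous.
\item[$(C)$] The support of $(v_1,v_2)$ contains $[0,1]\times\{\varepsilon\}$ for some $\varepsilon\in(0,1)$, and some version $\psi_2$ is continuous on the support of $v_2$.
\end{itemize}
Then $\bm w$ is ISBP if and only if $\bm w$ are Pitman--Yor weights.
\end{theo}

Necessity follows from two propositions. The first is the only place where $(A)$--$(C)$ enter.

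\begin{prop}\label{prop:reflect}
Let $\bm w$ be ISBP, with $v_3$ conditionally independent of $v_1$ given $v_2$. If $(A)$, $(B)$ or $(C)$ holds, then $v_3$ is independent of $(v_1,v_2)$.
\end{prop}

The reason is that exchanging $w_1$ and $w_2$ leaves $v_3$ unchanged but turns $v_2$ into $w_1/(1-w_2)$. The kernel $\psi_2$ must therefore agree at these two points, and each of the three conditions makes the pair vary enough to force $\psi_2$ to be constant.

\begin{prop}\label{prop:cut}
Let $\bm w$ be ISBP. If $(v_1,\ldots,v_m)$ is independent of $(v_j)_{j>m}$ for some $m\ge1$, then $\bm w$ are Pitman--Yor weights.
\end{prop}

To see the idea, suppose that a sample from $\bm w$ has shown $k>m$ species, and consider the odds that the next draw repeats the $k$th species as against showing a new one. By independence, these odds do not involve the count of the first species. By symmetry, they involve no count except the $k$th. Johnson's argument makes them affine in that count, which says that $\nu_k$ is a multiple of a Dirichlet law. The factor $r_1\cdots r_{k-1}$ in $\nu_k$ is the Jacobian of the stick-breaking map, so the independence and the beta laws of $v_1,\ldots,v_k$ appear together.

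\section{Concluding remarks}\label{sec:conclusion}

The proof uses the Markov property only at times $2$ and $3$. Theorem~\ref{theo:main} thus remains true if one assumes only that $v_3$ is conditionally independent of $v_1$ given $v_2$, and that $(v_j)_{j\ge4}$ is conditionally independent of $(v_1,v_2)$ given $v_3$.

Conditions $(A)$--$(C)$, on the other hand, cannot simply be dropped. \citet{GLMP26} give a counterexample with finitely many positive weights, and the following one satisfies \eqref{eq:standing}. Take a transcendental $q\in(0,1)$ and let $w_j=p_{\varrho_j}$ be a size-biased permutation of $p_j=(1-q)q^{j-1}$. Then $\bm w$ is ISBP, since the law of a size-biased permutation does not depend on the initial order. We have $v_k=p_i/(1-\sum_{l\in D}p_l)$ with $i=\varrho_k$ and $D=\{\varrho_1,\ldots,\varrho_{k-1}\}$. If $(i,D)$ and $(i',D')$ give the same value, then clearing denominators yields a polynomial equation for $q$ with integer coefficients, which must hold identically. Hence $\sum_{l\notin D'}q^{l+i}=\sum_{l\notin D}q^{l+i'}$ as power series. The two sets of exponents omit $i+k-1$ and $i'+k-1$ positive integers respectively, so $i=i'$ and $D=D'$. Thus $v_k$ determines the set $\{\varrho_1,\ldots,\varrho_k\}$, and by \eqref{eq:pick} the future depends on the past only through this set. The length variables are therefore Markov, but they are discrete and so not beta distributed.

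\appendix
\numberwithin{equation}{section}

\section{Proofs of the results in Section \ref{sec:main}}\label{app:proofs}

\subsection{Preliminaries}

For $\sigma<1$ and $\gamma>0$, let $\mathsf D_k(\sigma,\gamma)$ be the Dirichlet law on $\Delta_k$ with density proportional to $(1-z_1-\cdots-z_k)^{\gamma-1}\prod_{j\le k}z_j^{-\sigma}$.

\begin{lem}\label{lem:jac}
Put $\theta=\gamma-k\sigma$. Then $\nu_k$ is a multiple of $\mathsf D_k(\sigma,\gamma)$ if and only if $v_1,\ldots,v_k$ are independent with $\theta+j\sigma>0$ and $v_j\sim\Be(1-\sigma,\theta+j\sigma)$ for $j\le k$.
\end{lem}

\begin{proof}
The map $\bm v_{[k]}\mapsto\bm w_{[k]}$ is a triangular diffeomorphism from $(0,1)^k$ onto $\Delta_k$, with Jacobian $r_1\cdots r_{k-1}$. So $\nu_k$ is a multiple of $\mathsf D_k(\sigma,\gamma)$ exactly when $\bm v_{[k]}$ has density proportional to
\[
r_k^{\gamma-1}\prod_{j=1}^kw_j^{-\sigma}=\prod_{j=1}^kv_j^{-\sigma}(1-v_j)^{\theta+j\sigma-1}.
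\]
Integrability of this function forces $\theta+j\sigma>0$ for $j\le k$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sym} and Corollary \ref{cor:corners}}

\begin{proof}[Proof of Lemma \ref{lem:sym}]
(i) $\Rightarrow$ (ii): Compute $\nu_k$ from $\tilde{\bm w}$. The factor $r_1\cdots r_{k-1}$ cancels the denominators in \eqref{eq:pick}, so for measurable $F\ge0$,
\begin{equation}\label{eq:sum}
\int F\,\dd\nu_k=\Esp\sum_{i_1,\ldots,i_k\text{ distinct}}w_{i_1}\cdots w_{i_k}\,F(w_{i_1},\ldots,w_{i_k}).
\end{equation}
The right side does not change when the arguments of $F$ are permuted.

(ii) $\Rightarrow$ (iii): Choose $k>j$ so that $F$ depends on the first $k$ coordinates. Then $\Esp[r_jF(\bm w)]$ is the $\nu_k$-integral of $F/\prod_{i<k,\,i\ne j}r_i$, with the $r_i$ read as functions of the coordinates. Both $\nu_k$ and the denominator are invariant under $\tau_j$.

(iii) $\Rightarrow$ (i): Let $\mu_j$ move the $j$th term of a sequence to the front, so that $\mu_1$ is the identity and $\mu_j\tau_j=\mu_{j+1}$. For bounded $F$ as in (iii), the equality $r_{j-1}=w_j+r_j$ and \eqref{eq:swap} give
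\[
\Esp[r_{j-1}F(\mu_j\bm w)]=\Esp[w_jF(\mu_j\bm w)]+\Esp[r_jF(\mu_{j+1}\bm w)].
\]
Summing over $j$ and using $r_j\to0$, we get $\Esp[F(\bm w)]=\sum_j\Esp[w_jF(\mu_j\bm w)]$. In words, the law of $\bm w$ is preserved when one term, chosen with probability equal to its size, is moved to the front.

Now move to the front, in turn, the weights with original labels $d_1,\ldots,d_n$. Each move is of the kind just described, so the result has the law of $\bm w$. Given $\bm w$, the labels are exchangeable, so the same holds if the moves are made in the order $d_n,\ldots,d_1$. The sequence then begins with $\tilde{\bm w}_{[k]}$ whenever $d_1,\ldots,d_n$ take at least $k$ distinct values. This event has probability tending to one as $n\to\infty$. Hence $\tilde{\bm w}_{[k]}$ and $\bm w_{[k]}$ have the same law for every $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:corners}]
Take $k=2$ and $F=\Ind_{S^c}$ in \eqref{eq:sum}. The left side vanishes, so a.s.\ $(w_i,w_j)\in S$ for all $i\ne j$. Since $S$ is closed and $w_j\to0$, the four points lie in $S$. As $(w_1,0)\in S$, the support is not contained in the diagonal.
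\end{proof}

\subsection{Proof of Proposition \ref{prop:reflect}}

\begin{proof}
Fix a continuous $g:[0,1]\to[0,\infty)$ and put $h(u)=\int g(t)\,\psi_2(u,\dd t)$, using the version named in $(B)$ or $(C)$ in those cases. Then $\Esp[g(v_3)\mid v_1,v_2]=h(v_2)$, and it suffices to show that $h(v_2)$ is a.s.\ constant. Define
\[
(x,y)=T(w_1,w_2)=\Big(\frac{w_2}{1-w_1},\frac{w_1}{1-w_2}\Big),
\qquad\text{so that}\qquad x=v_2,\quad y=\frac{v_1}{1-v_2(1-v_1)}.
\]
The map $T$ is a diffeomorphism from $\Delta_2$ onto $(0,1)^2$, with inverse $(x,y)\mapsto\big(y(1-x),\,x(1-y)\big)/(1-xy)$. The transposition $\tau_1$ exchanges $x$ and $y$ and fixes $v_3=w_3/(1-w_1-w_2)$. For bounded measurable $G\ge0$, two applications of \eqref{eq:swap} give
\begin{align*}
\Esp[r_1G(x,y)h(x)]&=\Esp[r_1G(x,y)g(v_3)]=\Esp[r_1G(y,x)g(v_3)]\\
&=\Esp[r_1G(y,x)h(x)]=\Esp[r_1G(x,y)h(y)].
\end{align*}
Since $r_1>0$ and $G$ is arbitrary, it follows that
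\begin{equation}\label{eq:H}
(x,y)\in H:=\{(a,b):h(a)=h(b)\}\qquad\text{a.s.}
\end{equation}

\smallskip
\noindent\textbf{Case $(A)$.} The map $(v_1,v_2)\mapsto(x,y)$ is a diffeomorphism of $(0,1)^2$, so the law of $(x,y)$ has the same null sets as Lebesgue measure. By \eqref{eq:H} and Fubini's theorem, $h$ is constant Lebesgue-almost everywhere. Hence $h(x)$ is a.s.\ constant.

\smallskip
\noindent\textbf{Case $(B)$.} By Corollary~\ref{cor:corners} and convexity, for almost every value $(s_1,s_2)$ of $(w_1,w_2)$ the support $S$ contains the rectangle $R=(0,s_1)\times(0,s_2)\subset\Delta_2$. Fix such a value, and let $u=s_2/(1-s_1)$ be the corresponding value of $v_2$. The open set $V=T(R)$ lies in the support of $(x,y)$, so $H\cap V$ is dense in $V$ by \eqref{eq:H}. Every point of $V$ is thus a limit of points of $H$ with both coordinates strictly smaller, and left continuity gives $V\subset H$.

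The first coordinates of the points of $V$ fill the interval $(0,u)$. If $(a,b)\in V$, then $h(a')=h(b)$ for all $a'$ near $a$, because $V$ is open. So $h$ is locally constant, hence constant, on $(0,u)$. By left continuity it is constant on $(0,u]$. Therefore $h(v_2)=\lim_{a\downarrow0}h(a)$ a.s.

\smallskip
\noindent\textbf{Case $(C)$.} Let $K$ be the support of $x=v_2$. By \eqref{eq:swap}, also $y\in K$ a.s. The set $H\cap K^2$ is closed, because $h$ is continuous on $K$, and it contains $(x,y)$ a.s. So it contains the support of $(x,y)$. When $v_2=\varepsilon$ and $v_1$ runs through $(0,1)$, so does $y$. This support therefore contains $\{\varepsilon\}\times(0,1)$, and $h(b)=h(\varepsilon)$ for every $b\in(0,1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cut}}

\begin{proof}
For a vector $\bm n=(n_1,\ldots,n_k)$ of positive integers, of any length $k$, put
\[
\Phi(\bm n)=\int\prod_{j=1}^kz_j^{n_j-1}\,\nu_k(\dd\bm z)
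=\Esp\bigg[\prod_{j=1}^kv_j^{n_j-1}(1-v_j)^{n_{j+1}+\cdots+n_k}\bigg]>0.
\]
This is the exchangeable partition probability function, and it is symmetric by Lemma~\ref{lem:sym}. Let $\bm e_i$ be the $i$th unit vector, and let $(\bm n,1)$ be $\bm n$ with a $1$ appended. From $1=r_k+w_1+\cdots+w_k$ we get
\begin{equation}\label{eq:add}
\Phi(\bm n)=\Phi(\bm n,1)+\sum_{i=1}^k\Phi(\bm n+\bm e_i).
\end{equation}
From now on fix $k>m$, so that $k\ge2$.

\smallskip
\noindent\textbf{Part 1: the odds depend on one count.} We have
\[
\frac{\Phi(\bm n+\bm e_k)}{\Phi(\bm n,1)}=\frac{\Esp[Zv_k]}{\Esp[Z(1-v_k)]},
\qquad
Z=v_k^{n_k-1}\prod_{j<k}v_j^{n_j-1}(1-v_j)^{n_{j+1}+\cdots+n_k+1}.
\]
By independence, the factors of $Z$ with $j\le m$ cancel from this ratio, and what remains does not involve $n_1$. The left side is symmetric in $n_1,\ldots,n_{k-1}$, so it involves none of them. Call it $f(n_k)>0$. Symmetry and \eqref{eq:add} now give, for every $i\le k$,
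\begin{equation}\label{eq:pred}
\frac{\Phi(\bm n+\bm e_i)}{\Phi(\bm n,1)}=f(n_i),\qquad
\frac{\Phi(\bm n+\bm e_i)}{\Phi(\bm n)}=\frac{f(n_i)}{s(\bm n)},\qquad
\text{where } s(\bm n)=1+\sum_{j=1}^kf(n_j).
\end{equation}

\smallskip
\noindent\textbf{Part 2: the odds are affine.} Computing $\Phi(\bm n+\bm e_1+\bm e_2)/\Phi(\bm n)$ from \eqref{eq:pred} in the two possible orders gives $s(\bm n+\bm e_1)=s(\bm n+\bm e_2)$. That is,
\[
f(n_1+1)-f(n_1)=f(n_2+1)-f(n_2)\qquad\text{for all }n_1,n_2\ge1,
\]
so $f$ is affine. Its slope is positive: for $\bm n=(2,1,\ldots,1)$, Corollary~\ref{cor:corners} and symmetry give
\[
0<\tfrac12\int(z_1-z_2)^2\,\nu_k(\dd\bm z)=\Phi(\bm n+\bm e_1)-\Phi(\bm n+\bm e_2)=\big(f(2)-f(1)\big)\Phi(\bm n,1).
\]
Hence $f(a)=(a-\sigma)/\gamma$ for some $\gamma>0$, and $\sigma<1$ because $f(1)>0$.

\smallskip
\noindent\textbf{Part 3: the law.} Equation \eqref{eq:pred} becomes
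\[
\frac{\Phi(\bm n+\bm e_i)}{\Phi(\bm n)}=\frac{n_i-\sigma}{\gamma+\sum_{j\le k}(n_j-\sigma)}.
\]
The moments $\int\prod_jz_j^{n_j-1}\,\dd\mathsf D_k(\sigma,\gamma)$ satisfy the same recursion, and finite measures on a bounded set are determined by their moments. So $\nu_k$ is a multiple of $\mathsf D_k(\sigma,\gamma)$. By Lemma~\ref{lem:jac}, $v_1,\ldots,v_k$ are independent with $v_j\sim\Be(1-\sigma,\theta+j\sigma)$, where $\theta=\gamma-k\sigma$.

This holds for every $k>m$. The pair $(\sigma,\theta)$ does not depend on $k$, since it is determined by the law of $v_1$. Finally, $\theta+j\sigma>0$ for all $j\ge1$ gives $\theta>-\sigma$ and $\sigma\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

\begin{proof}
Let $\bm w$ be ISBP. By Proposition~\ref{prop:reflect}, $v_3$ is independent of $(v_1,v_2)$. By the Markov property, the conditional law of $(v_j)_{j\ge3}$ given $(v_1,v_2,v_3)$ depends on $v_3$ alone. Hence $(v_j)_{j\ge3}$ is independent of $(v_1,v_2)$, and Proposition~\ref{prop:cut} applies with $m=2$.

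Conversely, for Pitman--Yor weights, Lemma~\ref{lem:jac} shows that each $\nu_k$ is a multiple of the symmetric law $\mathsf D_k(\sigma,\theta+k\sigma)$. By Lemma~\ref{lem:sym}, $\bm w$ is ISBP.
\end{proof}

\end{document}
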